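\documentclass[oneside,english]{amsart}
\usepackage{amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\Bl}{\widetilde{M\times M}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\scal}{\operatorname{scal}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ob}{\mathfrak{a}}

\begin{document}

\title{Regularity of the Hodge Propagator on the Blow Up of the Diagonal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine in which dimensions the kernel of the Hodge homotopy $d^{*}\Delta^{-1}$ of a closed Riemannian manifold extends smoothly to the real blow up of the diagonal, answering a question of H\'ajek. The extension is smooth for every metric if and only if the dimension is odd or equal to two. In the other dimensions it is always continuous, but for a generic metric it is not Lipschitz, and it is not smooth even for the product of two unit $2$-spheres. The obstruction is a residue of the heat kernel. We also show that graph integrals built from this propagator converge without counterterms, for every metric in every dimension.
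\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}

This paper describes the boundary behavior of the Hodge propagator of a closed Riemannian manifold of arbitrary dimension.

Perturbative Chern--Simons theory assigns to a graph the integral of a product of propagators over a configuration space. Axelrod and Singer \cite{AS} took for the propagator the kernel $P$ of $d^{*}\Delta^{-1}$ on a $3$-manifold. They proved that $P$ becomes smooth when the diagonal is blown up. This makes the integrals finite, and allows one to use Stokes' theorem on compactified configuration spaces.

Later works often replace $P$ by a form constructed by hand to be smooth on the blow up. Examples include Bott and Cattaneo \cite{BC} and, in arbitrary dimension, Campos and Willwacher \cite{CW} and Cieliebak and Volkov \cite{CV}. The Hodge propagator has the advantage of being canonical. It also satisfies the side conditions of homological perturbation theory, which are delicate to combine with smoothness, see \cite[\S6.3]{CV}. H\'ajek \cite[Question 7.1.8]{Ha} asked whether $P$, and the kernel $G$ of $\Delta^{-1}$, extend smoothly to the blow up. He expected that $P$ does and that $G$ does not.

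We show that the answer depends on the parity of the dimension, and that each of the two expectations fails in infinitely many dimensions.

\subsection{The Hodge propagator}

Let $M$ be a closed connected oriented Riemannian manifold of dimension $n\geq1$. Write $(x,y)$ for a point of $M\times M$, and $r$ for the distance from $x$ to $y$. Near the diagonal we use coordinates $(x,v)\in TM$ with $y=\exp_{x}v$, so that $r=|v|$. The real blow up
\[
\beta:\Bl\to M\times M
\]
is the compact manifold with boundary obtained by passing to polar coordinates $v=ru$, with $|u|=1$ and $r\geq0$. A form $\alpha$ defined off the diagonal \emph{extends smoothly} if $\beta^{*}\alpha$ extends to a smooth form on $\Bl$. Continuous and Lipschitz extensions are defined in the same way.

The \emph{kernel} of an operator $\mathcal{T}$ on $\Omega(M)$ is the current $T$ such that
\begin{equation}\label{eq:kernel}
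\int_{M}\mathcal{T}\omega\wedge\eta=\int_{M\times M}T\wedge\omega(x)\wedge\eta(y).
\end{equation}
Let $\Delta=dd^{*}+d^{*}d$. Let $K_{t}$ be the kernel of $e^{-t\Delta}$ and $\Pi$ the kernel of the harmonic projection. Let $d_{y}^{*}$ and $\Delta_{y}$ denote $d^{*}$ and $\Delta$ acting in the second variable, with the Koszul sign rule. Put $Q_{t}=d_{y}^{*}K_{t}$ and
\begin{equation}\label{eq:GP}
G=\int_{0}^{\infty}(K_{t}-\Pi)\,dt,\qquad P=d_{y}^{*}G=\int_{0}^{\infty}Q_{t}\,dt.
\end{equation}
Then $G$ is the kernel of the Green operator $\Delta^{-1}$, and $(-1)^{n}P$ is the kernel of $d^{*}\Delta^{-1}$. Off the diagonal these are smooth forms of degrees $n$ and $n-1$, and $dP=-\Pi$. We call $P$ the \emph{Hodge propagator}.

\subsection{Statement of main results}

\begin{thm}\label{thm:main}
(a) If $n$ is odd, $G$ and $P$ extend smoothly.

(b) If $n$ is even, $G$ and $P$ extend continuously. The extension of $P$ is smooth if $n=2$ or if the sectional curvature is constant. For $n=2$ the extension of $G$ is never smooth.

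(c) Let $n\geq4$ be even. For all metrics in a $C^{\infty}$-open and dense set of metrics on $M$, the extension of $P$ is not Lipschitz and the extension of $G$ is not smooth. For $n=4$ this holds whenever the scalar curvature is not constant.
\end{thm}

In even dimensions, Corollary \ref{cor:criterion} gives a local necessary and sufficient condition for smoothness. It fails even for some symmetric Einstein metrics, see Example \ref{exa:S2S2}. We do not classify the exceptional metrics which satisfy it.

The loss of smoothness does not affect graph integrals. Let $\Gamma$ be a finite graph with vertex set $V$ and ordered, oriented edges. Loops and multiple edges are allowed. Each edge $e$ defines a map $\pi_{e}:M^{V}\to M\times M$. Let $C_{V}$ be the compactified configuration space of \cite{AS}. It is a compact manifold with corners with a smooth map to $M^{V}$, which identifies its interior with the space of distinct points. If $e$ is not a loop, $\pi_{e}$ extends to a smooth map $C_{V}\to\Bl$. Put
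\[
P_{\epsilon}=\int_{\epsilon}^{\infty}Q_{t}\,dt\in\Omega^{n-1}(M\times M).
\]

\begin{thm}\label{thm:graphs}
For every $n$ and every metric, the forms $\bigwedge_{e}\pi_{e}^{*}P_{\epsilon}$ converge on the interior of $C_{V}$, as $\epsilon\to0$, to a form $P_{\Gamma}$ which extends continuously to $C_{V}$. For all $\omega\in\Omega(M^{V})$ we have
\[
\lim_{\epsilon\to0}\int_{M^{V}}\bigwedge_{e}\pi_{e}^{*}P_{\epsilon}\wedge\omega=\int_{C_{V}}P_{\Gamma}\wedge\omega
\qquad\text{and}\qquad
\int_{C_{V}}d(P_{\Gamma}\wedge\omega)=\int_{\partial C_{V}}P_{\Gamma}\wedge\omega.
\]
\end{thm}

Such finiteness results are due to Axelrod and Singer \cite{AS} for $n=3$, and to Costello \cite{Co} for flat metrics.

\subsection{Why size estimates do not suffice}

On $\mathbb{R}^{n}$ the propagator is the pullback of a volume form on $S^{n-1}$ by $(x,y)\mapsto(y-x)/|y-x|$, so it extends smoothly. Its components in the basis $dx^{I}dy^{J}$ have size $r^{1-n}$, and their singularities cancel only when all bidegrees are added.

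On a curved manifold the first curvature correction has size $r^{3-n}$. It is bounded for $n=3$, but in general there are about $n/2$ unbounded terms, and each needs its own cancellation. When $n$ is even there is also a logarithmic term. We will see that all the poles cancel, while the logarithm is only multiplied by a factor of $r$.

\subsection{Outline of proof}

Section \ref{sec:background} reviews the heat expansion and introduces an order of vanishing along the diagonal, in which both $v$ and $dv$ have order one.

In Section \ref{sec:residue} we state Theorem \ref{thm:residue}. It says that the only singularity of $\beta^{*}P$ is a logarithm, whose coefficient is given by the residue of $Q_{t}$ at $t=0$ and has order at least two. We then compute examples and deduce Theorem \ref{thm:main}. The residue of $K_{t}$ is the classical coefficient of the logarithm in Hadamard's elementary solution, which governs Huygens' principle in Lorentzian signature \cite{Gu}.

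The next two sections prove Theorem \ref{thm:residue}. In Section \ref{sec:cancel} we show that the $j$th heat coefficient has order at least $n-2j$, and that its leading part does not depend on $v$. This is an off-diagonal form of Patodi's cancellation \cite{Pa}, proved by a filtration argument of the kind introduced by Getzler \cite{Ge}. Wang and Yan \cite{WY} use Getzler's method for the related Dolbeault propagator on K\"ahler manifolds. In Section \ref{sec:time} we integrate over $t$. Section \ref{sec:graphs} proves Theorem \ref{thm:graphs}.

\section{Heat Kernels as Differential Forms}\label{sec:background}

\subsection{Symmetry}

Let $\tau(x,y)=(y,x)$.

\begin{lem}\label{lem:symmetry}
We have $\tau^{*}K_{t}=(-1)^{n}K_{t}$ and $\tau^{*}Q_{t}=(-1)^{n}Q_{t}$.
\end{lem}

\begin{proof}
The map $\tau$ has degree $(-1)^{n}$. By \eqref{eq:kernel} it therefore suffices to show that
\[
\int_{M}\mathcal{T}\eta\wedge\omega=(-1)^{|\omega||\eta|}\int_{M}\mathcal{T}\omega\wedge\eta
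\]
for $\mathcal{T}=e^{-t\Delta}$ and $\mathcal{T}=d^{*}e^{-t\Delta}$. The first case holds because $e^{-t\Delta}$ is self-adjoint and commutes with the Hodge star. The second follows from the first and the identity $\int d^{*}\eta\wedge\omega=(-1)^{|\eta|}\int\eta\wedge d^{*}\omega$.
\end{proof}

\subsection{The heat expansion}

We work in a neighborhood $\{r<r_{0}\}$ of the diagonal, with $r_{0}$ small. Choose a local oriented orthonormal coframe on $M$. Let $f^{1},\dots,f^{n}$ be its pullback by $(x,y)\mapsto x$, and let $v^{i}$ be the corresponding coordinates of $v$. Let $e^{1},\dots,e^{n}$ be the coframe at $y$ obtained by parallel transport from $x$ along the shortest geodesic. Let $e_{i}$ be the dual vector fields tangent to the second factor, and write $\iota_{i}$ and $\nabla_{i}$ for contraction with $e_{i}$ and covariant differentiation along $e_{i}$. Set
\[
\theta^{i}=e^{i}-f^{i},\qquad E=\sum_{i}v^{i}\frac{\partial}{\partial v^{i}}=\sum_{i}v^{i}e_{i}.
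\]
Then $d_{y}^{*}=-\sum_{i}\iota_{i}\nabla_{i}$, and every form can be written uniquely as
\begin{equation}\label{eq:coeff}
\alpha=\sum_{I,J}a_{IJ}(x,v)\,\theta^{I}f^{J}.
\end{equation}
Let $\partial_{i}$ denote the operator which applies $\partial/\partial v^{i}$ to the coefficients $a_{IJ}$. For $j\geq1$ let $A_{j}$ be the operator which replaces them by $\int_{0}^{1}s^{j-1}a_{IJ}(x,sv)\,ds$.

Equation \eqref{eq:kernel} identifies $n$-forms at $(x,y)$ with degree-preserving linear maps $\Lambda T_{x}^{*}M\to\Lambda T_{y}^{*}M$. Parallel transport corresponds to
\[
U=(f^{1}-e^{1})\wedge\cdots\wedge(f^{n}-e^{n})=(-1)^{n}\theta^{1}\cdots\theta^{n}.
\]
Indeed $U\wedge f^{I}=U\wedge e^{I}$, and the part of this of top degree in $f$ is $\vol(x)\wedge e^{I}$. Expanding $U$ also shows that pulling an $n$-form back to the diagonal gives the supertrace of the corresponding map, times $\vol$.

Let $q_{t}=(4\pi t)^{-n/2}e^{-r^{2}/4t}$, and let $\mathcal{J}(x,v)$ be the Jacobian of $\exp_{x}$ at $v$. Define
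\begin{equation}\label{eq:recursion}
\Theta_{0}=\mathcal{J}^{-1/2}U,\qquad
\Theta_{j}=-\mathcal{J}^{-1/2}A_{j}\bigl(\mathcal{J}^{1/2}\Delta_{y}\Theta_{j-1}\bigr).
\end{equation}
The heat expansion \cite[Theorems 2.26 and 2.30]{BGV} says that for any $k,l\geq0$ and all sufficiently large $N$,
\begin{equation}\label{eq:K}
K_{t}=q_{t}\sum_{j=0}^{N}t^{j}\Theta_{j}+O(t^{k})\quad\text{in }C^{l},\text{ as }t\to0.
\end{equation}
It may also be differentiated in $t$. The gradient of $q_{t}$ in $y$ is $-q_{t}E/2t$, so in the same sense
\begin{equation}\label{eq:Q}
Q_{t}=q_{t}\sum_{j=0}^{N}t^{j-1}\Xi_{j}+O(t^{k}),\qquad
\Xi_{j}=\tfrac{1}{2}\iota_{E}\Theta_{j}+d_{y}^{*}\Theta_{j-1},
\end{equation}
where $\Theta_{-1}=0$.

\subsection{Order of vanishing}

\begin{defn}
Let $F^{1}$ be the ideal of smooth forms near the diagonal whose pullback to the diagonal is zero. For $w\geq1$ let $F^{w}$ be its $w$th power, and for $w\leq0$ let $F^{w}$ consist of all smooth forms.
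\end{defn}

Locally $F^{1}$ is generated by the $v^{i}$ and $dv^{i}$, and also by the $v^{i}$ and $\theta^{i}$. So the form \eqref{eq:coeff} lies in $F^{w}$ if and only if $a_{IJ}=O(|v|^{w-|I|})$ for all $I,J$. The derivations $d$ and $\iota_{E}$ preserve $F^{1}$, and hence each $F^{w}$. The image of $\iota_{E}$ lies in $F^{1}$.

\begin{lem}\label{lem:order}
(a) If $\alpha\in F^{1}$, then $\tau^{*}\alpha+\alpha\in F^{2}$.

(b) If $\alpha\in F^{w}$ with $w\geq1$, then the forms
\[
r^{1-w}\beta^{*}\alpha,\qquad r^{-w}dr\wedge\beta^{*}\alpha,\qquad r^{-w}\beta^{*}\iota_{E}\alpha
\]
are smooth up to the boundary of $\Bl$.
\end{lem}

\begin{proof}
We have $\tau^{*}v^{i}=-v^{i}+O(|v|^{2})$, so $\tau^{*}v^{i}\equiv-v^{i}$ and $\tau^{*}dv^{i}\equiv-dv^{i}$ modulo $F^{2}$. Every form $\gamma$ satisfies $\tau^{*}\gamma\equiv\gamma$ modulo $F^{1}$. This proves (a).

Since $\beta^{*}v^{i}=ru^{i}$, $\beta^{*}dv^{i}=u^{i}dr+r\,du^{i}$ and $dr\wedge dr=0$, we have
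\[
\beta^{*}\alpha=r^{w}\alpha_{1}+r^{w-1}dr\wedge\alpha_{2}
\]
with $\alpha_{1},\alpha_{2}$ smooth. The field $E$ lifts to $r\partial_{r}$, and (b) follows.
\end{proof}

\section{Residue Formula for Propagators}\label{sec:residue}

In this section we state the general result on the singularities of $G$ and $P$, compute some examples, and deduce Theorem \ref{thm:main}.

\subsection{The logarithmic term}

A \emph{formal form} is a Taylor series along the diagonal. By Borel's lemma it can be represented by a smooth form, which is unique up to forms vanishing to infinite order.

Suppose $n=2m$. By \eqref{eq:K}, each Taylor coefficient of $K_{t}$ along the diagonal has an asymptotic expansion in integral powers of $t$.

\begin{defn}
The \emph{residue} $\Res K$ is the formal form obtained by taking the coefficient of $t^{-1}$ in each of these expansions. We use the same notation for $Q_{t}$ and for other quantities with such expansions.
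\end{defn}

Expanding the exponential in $q_{t}$ gives
\begin{equation}\label{eq:residues}
\Res K=\frac{1}{(4\pi)^{m}}\sum_{k\geq0}\frac{(-r^{2}/4)^{k}}{k!}\Theta_{m-1+k},\qquad
\Res Q=\frac{1}{(4\pi)^{m}}\sum_{k\geq0}\frac{(-r^{2}/4)^{k}}{k!}\Xi_{m+k}.
\end{equation}
Residues are locally determined by the metric. They commute with differential operators independent of $t$, and with pullback by maps respecting the diagonal. The residue of a $t$-derivative is zero. In particular,
\begin{equation}\label{eq:properties}
\Res Q=d_{y}^{*}\Res K,\qquad\tau^{*}\Res Q=\Res Q,\qquad\Delta_{y}\Res Q=0.
\end{equation}

\begin{thm}\label{thm:residue}
(a) If $n$ is odd, $G$ and $P$ extend smoothly.

(b) If $n$ is even, let $B_{G}$ and $B_{P}$ be smooth forms representing $\Res K$ and $\Res Q$. Then $B_{G},B_{P}\in F^{2}$, and the forms
\[
G+2\log r\cdot B_{G}\qquad\text{and}\qquad P+2\log r\cdot B_{P},
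\]
defined for $0<r<r_{0}$, extend smoothly.
\end{thm}

The proof is given in Sections \ref{sec:cancel} and \ref{sec:time}.

Let $n\geq4$ be even. Since $B_{P}\in F^{2}$, its value at a point of the diagonal is
\[
B_{P}(x,x)=\sum_{i<j}dv^{i}\wedge dv^{j}\wedge a_{ij}(x)+(\text{terms with at least three factors }dv),
\]
with $a_{ij}(x)\in\Lambda^{n-3}T_{x}^{*}M$. The $dv^{i}$ span the conormal space of the diagonal. Thus the $a_{ij}$ are the components of a well-defined tensor $\ob$, a section of $\Lambda^{2}T^{*}M\otimes\Lambda^{n-3}T^{*}M$.

\begin{cor}\label{cor:criterion}
Let $n$ be even.

(a) $G$ and $P$ extend continuously.

(b) $G$ extends smoothly if and only if $\Res K=0$, and $P$ extends smoothly if and only if $\Res Q=0$. If $G$ extends smoothly, so does $P$.

(c) If $n\geq4$ and $\ob$ is not identically zero, the extension of $P$ is not Lipschitz.
\end{cor}

\begin{proof}
By Lemma \ref{lem:order}(b), $\beta^{*}B_{G}$ and $\beta^{*}B_{P}$ are divisible by $r$. This gives (a).

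For a smooth function $\phi$ on $\Bl$, the product $\phi\log r$ is smooth if and only if $\phi$ vanishes to infinite order on the boundary. The inverse of $d\beta$ has size $O(1/r)$, so $\beta^{*}B$ vanishes to infinite order if and only if $B$ does. Together with \eqref{eq:properties}, this gives (b).

For (c), use local coordinates $(x,u,r)$ and consider the part of $\beta^{*}B_{P}$ containing $dr$ and exactly one differential in $u$. Terms of $B_{P}$ with at most one factor $dv$ do not contribute to it, and terms in $F^{3}$ contribute multiples of $r^{2}$. So this part equals
\[
r\,dr\wedge\sum_{i<j}(u^{i}du^{j}-u^{j}du^{i})\wedge a_{ij}+r^{2}\cdot(\text{smooth}).
\]
The forms $u^{i}du^{j}-u^{j}du^{i}$ on $S^{n-1}$ are linearly independent over $\mathbb{R}$. Hence, along some ray, a coefficient of $\beta^{*}P$ is a nonzero multiple of $r\log r$ plus a $C^{1}$ function.
\end{proof}

\subsection{Examples}

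Throughout this subsection $n$ is even. Let $k_{t}$ be the scalar heat kernel and put $W=\Res k$. The component of $K_{t}$ of bidegree $(0,n)$ in $(x,y)$ is $k_{t}\vol(y)$. Hence
\begin{equation}\label{eq:scalar}
Q_{t}^{0,n-1}=-{*_{y}}\,d_{y}k_{t},\qquad(\Res Q)^{0,n-1}=-{*_{y}}\,d_{y}W.
\end{equation}

\begin{example}\label{exa:surfaces}
Let $n=2$, and let $z,z'$ be the values at $x,y$ of a local conformal coordinate. The scalar Green function is $-\frac{1}{2\pi}\log|z'-z|$ plus a smooth function. By \eqref{eq:scalar}, $P^{0,1}$ equals $\frac{1}{2\pi}d_{y}\arg(z'-z)$ up to a smooth form. Lemma \ref{lem:symmetry} then gives
\[
P=\tfrac{1}{2\pi}\,d\arg(z'-z)+(\text{smooth}),
\]
which extends smoothly. On the other hand $\Res K=\Theta_{0}/4\pi+O(r^{2})$ is nonzero, so $G$ does not extend smoothly.
\end{example}

\begin{example}\label{exa:four}
Let $n=4$. We show that $\ob(x)\neq0$ wherever $d\scal(x)\neq0$. The expansion
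\[
k_{t}(x,x)=(4\pi t)^{-2}\bigl(1+t\scal(x)/6+O(t^{2})\bigr)
\]
of \cite{MS} gives $W(x,x)=\scal(x)/96\pi^{2}$. Since $W$ is symmetric in $x$ and $y$, we have $d_{y}W=d\scal/192\pi^{2}$ on the diagonal. By \eqref{eq:scalar}, the $3$-form $B_{P}(x,x)$ is nonzero. If $\ob(x)$ vanished, $B_{P}(x,x)$ would be a combination of the forms $dv^{i}dv^{j}dv^{k}$. But $\tau^{*}$ acts on these by $-1$, contradicting \eqref{eq:properties}.
\end{example}

\begin{example}\label{exa:product}
Let $M=N\times S$, where $\dim N=4$ and $S$ is a round sphere of even dimension $n-4\geq2$. Both dimensions are even, so
\[
K_{t}^{M}=K_{t}^{N}\wedge K_{t}^{S},\qquad
Q_{t}^{M}=Q_{t}^{N}\wedge K_{t}^{S}+K_{t}^{N}\wedge Q_{t}^{S}.
\]
The pullbacks of $Q_{t}^{S}$ and $K_{t}^{S}$ to the diagonal of $S\times S$ are rotation invariant. The first is dual to an invariant vector field, so it is zero. The second is $c\vol_{S}$, and its integral is $\chi(S)=2$ by the McKean--Singer formula \cite{MS}. So $c$ is a nonzero constant independent of $t$.

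Let $i:N\times N\times S\to M\times M$ be the embedding given by the diagonal of $S$. We obtain
\begin{equation}\label{eq:product}
i^{*}\Res Q^{M}=c\,\Res Q^{N}\wedge\vol_{S}.
\end{equation}
The map $i^{*}$ takes conormal covectors to conormal covectors. Hence $\ob^{N}(x)\neq0$ implies $\ob^{M}(x,z)\neq0$ for all $z\in S$. Together with Example \ref{exa:four}, this gives a metric with $\ob\not\equiv0$ in every even dimension $n\geq4$.
\end{example}

\begin{example}\label{exa:S2S2}
Let $M=S^{2}\times S^{2}$ be the product of two unit spheres, and let $\Delta',\Delta''$ be the scalar Laplacians of the two factors, acting in $y$. On the diagonal, the scalar heat kernel of $S^{2}$ equals $Z(t)/4\pi$, where \cite{Mu}
\[
Z(t)=\sum_{l\geq0}(2l+1)e^{-tl(l+1)}\sim\frac{1}{t}+\frac{1}{3}+\frac{t}{15}+\frac{4t^{2}}{315}+\cdots.
\]
By the heat equation on each factor,
\[
(4\pi)^{2}(\Delta'\Delta''W)(x,x)=\Res\Bigl(\frac{dZ}{dt}\Bigr)^{2}
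=\Res\Bigl(-\frac{1}{t^{2}}+\frac{1}{15}+\frac{8t}{315}+\cdots\Bigr)^{2}=-\frac{16}{315}.
\]
Thus $d_{y}W\neq0$. By \eqref{eq:scalar} and Corollary \ref{cor:criterion}, $P$ does not extend smoothly. By \eqref{eq:product} the same holds for $S^{2}\times S^{2}\times S^{n-4}$ with $n\geq6$ even. The last radius can be chosen so that the metric is Einstein.
\end{example}

\begin{prop}\label{prop:constant}
If $M$ has constant sectional curvature, then $\Res Q=0$.
\end{prop}

\begin{proof}
Fix $x$ and $1\leq p\leq n$. Using parallel transport, view the residue of the kernel of $d^{*}e^{-t\Delta}:\Omega^{p}\to\Omega^{p-1}$ as a power series $b(v)$ with values in $\Hom(\Lambda^{p}T_{x}^{*}M,\Lambda^{p-1}T_{x}^{*}M)$. Since the residue is local, $b$ is $O(n)$-equivariant and is the same at all points. Suppose $b\neq0$, and let $b_{0}$ be its homogeneous term of lowest degree. Since $\Delta_{y}b=0$, the entries of $b_{0}$ are harmonic polynomials.

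For $v\neq0$ the spaces $\Lambda^{k}(v^{\perp})$, $0\leq k\leq n-1$, are pairwise non-isomorphic, absolutely irreducible representations of the stabilizer $O(n-1)$. Only $\Lambda^{p-1}(v^{\perp})$ occurs in both $\Lambda^{p}$ and $\Lambda^{p-1}$. So $b_{0}(v)$ is a multiple of the contraction $\iota_{v}$, and $b_{0}=c|v|^{2k}\iota_{v}$ with $c\neq0$. Harmonicity forces $k=0$. Then $d_{y}b=cp\cdot\mathrm{id}$ at $v=0$, and the function $T_{p}(t)=\Tr(dd^{*}e^{-t\Delta}|_{\Omega^{p}})$ has residue $cp\binom{n}{p}\vol(M)\neq0$.

On the other hand, $T_{0}=0$ and
\[
T_{p}+T_{p-1}=\Tr(\Delta e^{-t\Delta}|_{\Omega^{p-1}})=-\frac{d}{dt}\Tr(e^{-t\Delta}|_{\Omega^{p-1}}).
\]
By induction $\Res T_{p}=0$, a contradiction.
\end{proof}

\subsection{Generic metrics}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (a) is Theorem \ref{thm:residue}(a). Part (b) follows from Corollary \ref{cor:criterion}, Example \ref{exa:surfaces} and Proposition \ref{prop:constant}. For (c), by Corollary \ref{cor:criterion} and Example \ref{exa:four}, it remains to show that the metrics with $\ob\not\equiv0$ form an open dense set.

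By \eqref{eq:residues}, $B_{P}(x,x)=(4\pi)^{-m}(d_{y}^{*}\Theta_{m-1})(x,x)$. In a fixed chart, the Taylor coefficients of the exponential map and of parallel transport are real analytic functions of finite jets of the metric. By \eqref{eq:recursion}, $\ob(x)$ is therefore a real analytic function of a finite jet of the metric at $x$. This proves openness.

Fix a metric $g$ and a point $x$. By Example \ref{exa:product} there is a metric $g_{1}$ near $x$ with $\ob(x)\neq0$. Choose a cutoff function $0\leq\phi\leq1$, supported in the domain of $g_{1}$ and equal to $1$ near $x$. For the metrics $g+s\phi(g_{1}-g)$, the tensor $\ob(x)$ is a real analytic function of $s\in[0,1]$ which is nonzero at $s=1$. So it is nonzero for all sufficiently small $s>0$. This proves density.
\end{proof}

\section{Cancellations in the Heat Coefficients}\label{sec:cancel}

By Lemma \ref{lem:order}(b), dividing a form in $F^{w}$ by $r^{w}$ may leave a pole $dr/r$. To exclude it we keep track of slightly more than the order. In the local frame of Section \ref{sec:background}, set
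\[
S^{w}=\{\alpha\in F^{w}\mid\partial_{i}\alpha\in F^{w}\text{ for all }i\}.
\]

\begin{lem}\label{lem:operators}
(a) Multiplication by smooth functions and the operators $A_{j}$ preserve $S^{w}$.

(b) We have $\nabla_{i}S^{w}\subset F^{w}$ and $\Delta_{y}S^{w}\subset S^{w-2}$.
\end{lem}

\begin{proof}
Both kinds of operators in (a) preserve $F^{w}$. The claim follows from the Leibniz rule and the identity $\partial_{i}A_{j}=A_{j+1}\partial_{i}$.

We prove (b). The operators $\partial_{i}$ and $\iota_{i}$ map $F^{w}$ to $F^{w-1}$, and multiplication by $e^{i}=\theta^{i}+f^{i}$ preserves $F^{w}$. For fixed $x$, the $v^{i}$ are normal coordinates and the frame $e_{i}$ is parallel along radial geodesics. Hence
\[
\nabla_{i}=\partial_{i}+\sum_{k}c_{i}^{k}\partial_{k}+\sum_{j,k}\omega_{ik}^{j}\,e^{k}\wedge\iota_{j},
\]
where the functions $c_{i}^{k}$ and $\omega_{ik}^{j}$ vanish at $v=0$. So $\nabla_{i}-\partial_{i}$ preserves $F^{w}$. It follows that $\nabla_{i}S^{w}\subset F^{w}$ and $\nabla_{i}F^{w}\subset F^{w-1}$.

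The Weitzenb\"ock formula has the form
\[
\Delta_{y}=-\sum_{i}\nabla_{i}\nabla_{i}+\sum_{i}b^{i}\nabla_{i}+\sum_{i,j,k,l}R_{ijkl}\,(e^{i}\wedge)\,\iota_{j}\,(e^{k}\wedge)\,\iota_{l}
\]
with smooth coefficients. The first two sums map $S^{w}$ to $F^{w-1}$, which is contained in $S^{w-2}$. The operators $e^{i}\wedge$ and $\iota_{j}$ have constant coefficients in the basis \eqref{eq:coeff}, so they commute with every $\partial_{k}$. Thus $e^{i}\wedge$ preserves $S^{w}$ and $\iota_{j}$ maps it to $S^{w-1}$. By (a), the last sum also maps $S^{w}$ to $S^{w-2}$.
\end{proof}

\begin{prop}\label{prop:orders}
For all $j\geq0$ we have $\Theta_{j}\in F^{n-2j}$ and $d_{y}^{*}\Theta_{j}\in F^{n-2j-1}$.
\end{prop}

\begin{proof}
Clearly $U\in S^{n}$. By \eqref{eq:recursion}, Lemma \ref{lem:operators} and induction, $\Theta_{j}\in S^{n-2j}$. Then $\nabla_{i}\Theta_{j}\in F^{n-2j}$, so $d_{y}^{*}\Theta_{j}=-\sum_{i}\iota_{i}\nabla_{i}\Theta_{j}$ lies in $F^{n-2j-1}$.
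\end{proof}

\begin{cor}\label{cor:poles}
(a) If $2j<n$, then $r^{2j+1-n}\Theta_{j}$ and $r^{2j-n}\Xi_{j}$ extend smoothly, and $\Xi_{j}\in F^{1}$.

(b) If $n=2m$, then $B_{G}$, $B_{P}$ and $\Xi_{m}$ lie in $F^{2}$.
\end{cor}

\begin{proof}
Put $w=n-2j$. By \eqref{eq:Q} and Proposition \ref{prop:orders},
\begin{equation}\label{eq:Xi}
\Theta_{j}\in F^{w},\qquad\Xi_{j}\in\iota_{E}F^{w}+F^{w+1}.
\end{equation}
Part (a) now follows from Lemma \ref{lem:order}(b).

For (b), note that $r^{2}\in F^{2}$. By \eqref{eq:residues}, modulo $F^{2}$ we have
\[
B_{G}\equiv(4\pi)^{-m}\Theta_{m-1},\qquad B_{P}\equiv(4\pi)^{-m}\Xi_{m}.
\]
Since $\Theta_{m-1}\in F^{2}$, we get $B_{G}\in F^{2}$. Taking $w=0$ in \eqref{eq:Xi} gives $\Xi_{m}\in F^{1}$, so $B_{P}\in F^{1}$. Modulo $F^{2}$, we have $\tau^{*}B_{P}\equiv-B_{P}$ by Lemma \ref{lem:order}(a), and $\tau^{*}B_{P}\equiv B_{P}$ by \eqref{eq:properties}. Hence $B_{P}$ and $\Xi_{m}$ lie in $F^{2}$.
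\end{proof}

\section{Integration over Time}\label{sec:time}

For $a\in\mathbb{R}$ and $r>0$ put
\[
I_{a}(r)=\int_{0}^{1}t^{a-1}e^{-r^{2}/4t}\,dt.
\]

\begin{lem}\label{lem:integral}
There is an entire function $h_{a}$ such that
\[
I_{a}(r)=h_{a}(r^{2})+\begin{cases}
\Gamma(-a)\,(r^{2}/4)^{a}&\text{if }a\notin\mathbb{Z}_{\geq0},\\[1ex]
-2\log r\cdot\dfrac{(-r^{2}/4)^{a}}{a!}&\text{if }a\in\mathbb{Z}_{\geq0}.
\end{cases}
\]
\end{lem}

\begin{proof}
Put $z=r^{2}/4$. For $a<0$ the integral over $(0,\infty)$ is $\Gamma(-a)z^{a}$, and the integral over $(1,\infty)$ is entire in $z$. The remaining cases follow by integrating the relation $dI_{a}/dz=-I_{a-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:residue}]
As $t\to\infty$, the forms $K_{t}-\Pi$ and $Q_{t}$ decay exponentially with all derivatives. So the integrals over $t\geq1$ in \eqref{eq:GP} are smooth on $M\times M$. Fix $l$. By \eqref{eq:K} and \eqref{eq:Q}, for large $N$ we have
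\begin{equation}\label{eq:parametrix}
G\equiv(4\pi)^{-n/2}\sum_{j=0}^{N}I_{j+1-n/2}(r)\,\Theta_{j},\qquad
P\equiv(4\pi)^{-n/2}\sum_{j=0}^{N}I_{j-n/2}(r)\,\Xi_{j}
\end{equation}
modulo forms which are $C^{l}$ across the diagonal. Such forms pull back to $C^{l}$ forms on the blow up.

Substitute Lemma \ref{lem:integral} into \eqref{eq:parametrix}. The functions $h_{a}(r^{2})$ contribute smooth forms. The pure powers contribute multiples of $r^{2j+2-n}\Theta_{j}$ and $r^{2j-n}\Xi_{j}$. For $2j<n$ these extend smoothly by Corollary \ref{cor:poles}(a). For $2j\geq n$ they extend smoothly because $r$ is smooth up to the boundary.

If $n$ is odd, no index $a$ is an integer and there are no other terms. Since $l$ is arbitrary, this proves (a).

If $n=2m$, the remaining terms of $P$ add up to
\[
-2\log r\cdot\frac{1}{(4\pi)^{m}}\sum_{k=0}^{N-m}\frac{(-r^{2}/4)^{k}}{k!}\,\Xi_{m+k}.
\]
By \eqref{eq:residues}, this differs from $-2\log r\cdot B_{P}$ by the product of $\log r$ with a smooth form whose coefficients are $O(r^{2(N-m+1)})$. For large $N$ that product has a $C^{l}$ extension. So $P+2\log r\cdot B_{P}$ has a $C^{l}$ extension for every $l$. The argument for $G$ is the same, with $\Theta_{m-1+k}$ in place of $\Xi_{m+k}$. Finally, $B_{G},B_{P}\in F^{2}$ by Corollary \ref{cor:poles}(b).
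\end{proof}

\section{Graph Integrals}\label{sec:graphs}

Fix a Riemannian metric on $\Bl$, and let $\delta:M\to M\times M$ be the diagonal map.

\begin{lem}\label{lem:bounded}
The forms $\beta^{*}P_{\epsilon}$, $0<\epsilon\leq1$, are uniformly bounded on $\Bl$. The forms $\delta^{*}P_{\epsilon}$ converge in $C^{\infty}$ as $\epsilon\to0$.
\end{lem}

\begin{proof}
Only the range $t\leq1$, $r<r_{0}$ matters. For large $N$ the remainder in \eqref{eq:Q} is bounded in any given $C^{l}$ norm, so it suffices to treat the terms of the sum. The $j$th term contributes at most a constant times $I_{j-n/2}(r)\,|\beta^{*}\Xi_{j}|$ to $|\beta^{*}P_{\epsilon}|$.

If $2j<n$, the two factors are $O(r^{2j-n})$ and $O(r^{n-2j})$, by Lemma \ref{lem:integral} and Corollary \ref{cor:poles}(a). If $2j=n$, they are $O(|\log r|)$ and $O(r)$, since $\Xi_{j}\in F^{2}$. If $2j>n$, both are bounded. This proves the first claim.

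By Corollary \ref{cor:poles}, $\delta^{*}\Xi_{j}=0$ for $2j\leq n$. Hence $\delta^{*}Q_{t}=O(t^{-1/2})$ in every $C^{l}$ norm, which proves the second claim.
\end{proof}

\begin{lem}\label{lem:approx}
There are smooth forms $P^{(s)}$ on $\Bl$ such that $P^{(s)}\to\beta^{*}P$ and $dP^{(s)}\to-\beta^{*}\Pi$ uniformly as $s\to0$.
\end{lem}

\begin{proof}
For odd $n$ take $P^{(s)}=\beta^{*}P$. For even $n$, choose a smooth function $\psi$ on $[0,\infty)$, supported in $[0,1)$ and equal to $1$ near $0$. For small $s$ set
\[
P^{(s)}=\beta^{*}P+\rho_{s}\,\beta^{*}B_{P},\qquad\rho_{s}=2\psi(r/s)\log r.
\]
This form is smooth by Theorem \ref{thm:residue}. The function $\rho_{s}$ is supported in $r\leq s$, and both $\rho_{s}$ and $r\partial_{r}\rho_{s}$ are $O(|\log r|)$ uniformly in $s$. Since $B_{P}$ and $dB_{P}$ lie in $F^{2}$, Lemma \ref{lem:order}(b) gives
\[
\beta^{*}B_{P}=O(r),\qquad\beta^{*}dB_{P}=O(r),\qquad dr\wedge\beta^{*}B_{P}=O(r^{2}).
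\]
So $\rho_{s}\beta^{*}B_{P}$ and its differential are $O(s|\log s|)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:graphs}]
If $e$ is a loop, $\pi_{e}$ factors through $\delta$, and $\pi_{e}^{*}P_{\epsilon}$ converges in $C^{\infty}$ by Lemma \ref{lem:bounded}. Otherwise $\pi_{e}^{*}P_{\epsilon}$ is the pullback of $\beta^{*}P_{\epsilon}$ by a smooth map $C_{V}\to\Bl$. It is then uniformly bounded on $C_{V}$, and converges in the interior to the pullback of $\beta^{*}P$. That pullback is continuous on $C_{V}$ by Theorem \ref{thm:main}. This defines $P_{\Gamma}$, and the first formula follows by dominated convergence.

For the second formula, replace each factor $\beta^{*}P$ in $P_{\Gamma}$ by $P^{(s)}$. The result is a smooth form on $C_{V}$, to which Stokes' theorem applies. By Lemma \ref{lem:approx}, this form and its differential converge uniformly to $P_{\Gamma}$ and $dP_{\Gamma}$. Letting $s\to0$ completes the proof.
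\end{proof}

\end{document}
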